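\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lma}[Thm]{Lemma}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\operatorname{e}}
\newcommand{\ehk}{\operatorname{e}_{HK}}
\newcommand{\length}{\lambda}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\brq}{^{[q]}}
\newcommand{\inc}{\subseteq}

\begin{document}

\title[Hilbert-Kunz multiplicities and F-thresholds]
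{Counterexamples to a conjecture on Hilbert-Kunz multiplicities and F-thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
N\'u\~nez-Betancourt and Smirnov conjectured an inequality that compares the
Hilbert-Kunz multiplicities of $R$ and $R/I$ through the F-threshold of $I$,
when $I$ is generated by part of a system of parameters. We disprove it in every
prime characteristic, with $R$ regular and $R/I$ an isolated singularity of any
dimension at least four. We also prove the conjecture when $I$ has two
generators, and we bound from both sides the factor by which it can fail.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $(R,\m,K)$ be a Noetherian local ring of dimension $d$ and prime
characteristic $p$, and let $q$ run over the powers of $p$. We write $J\brq$ for
the ideal generated by the $q$th powers of the elements of an ideal $J$, and
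$\length(-)$ for length. The ideals $J\brq$ give rise to two asymptotic
invariants.

\begin{Def}
Let $J$ be an $\m$-primary ideal and let $I\inc\m$ be an ideal.

1. The \emph{Hilbert-Kunz multiplicity} of $J$ is
$\ehk(J)=\lim_{q\to\infty}\length(R/J\brq)/q^d$. The limit exists by \cite{Mo}.
We put $\ehk(R)=\ehk(\m)$.

2. Let $\nu_I^J(q)=\max\{t : I^t\not\inc J\brq\}$. The \emph{F-threshold} of $I$
with respect to $J$ is $c^J(I)=\lim_{q\to\infty}\nu_I^J(q)/q$. The limit exists
by \cite{DNP}.
\end{Def}

A \emph{parameter ideal} is an ideal generated by a full system of parameters.
For such an ideal, $\ehk(J)$ equals the Hilbert-Samuel multiplicity $\e(J)$.
Huneke, Musta\c t\u a, Takagi and Watanabe \cite[Conjecture 5.1]{HMTW}
conjectured that
\begin{equation}\label{eqn:hmtw}
\e(J)\le\left(\frac{c^J(I)}{d}\right)^d\e(I)
\end{equation}
for every parameter ideal $J$ and every $\m$-primary ideal $I$. This is modeled
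on an inequality of de Fernex, Ein and Musta\c t\u a for log canonical thresholds
\cite{dFEM}. It holds when $J$ is the maximal ideal of a regular ring
\cite{TW}, \cite[Theorem 5.6]{HMTW}, and for homogeneous systems of parameters in
graded rings \cite{HTW}.

N\'u\~nez-Betancourt and Smirnov \cite{NBS} proposed a version in which $R/I$ may
have positive dimension; see also \cite[Conjecture 5.2]{BNR}.

\begin{Conj}[N\'u\~nez-Betancourt--Smirnov]\label{conj}
Let $f_1,\ldots,f_\ell$ be part of a system of parameters of $R$, let
$I=(f_1,\ldots,f_\ell)$, and let $J$ be a parameter ideal. Then
\[
\ehk(J)\le\left(\frac{c^J(I)}{\ell}\right)^{\ell}\ehk(J;R/I).
\]
\end{Conj}

\begin{Rem}
One can write the inequality for any $\m$-primary $J$, but it then fails for the
reason noted in \cite[Remark 5.2(c)]{HMTW}: take $I=\m$ and $J=\m^2$ in
$K[[x,y]]$. This is why we state it for parameter ideals. In all of our
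counterexamples $J$ is the maximal ideal of a regular ring, so they do not depend
on which restriction is placed on $J$.
\end{Rem}

For $\ell=d$ and $R$ Cohen-Macaulay, Conjecture~\ref{conj} is the inequality
\eqref{eqn:hmtw}. In \cite{NBS} it is proved with $\ell!$ in place of
$\ell^\ell$, which settles the case $\ell=1$. A refinement of that estimate by
F-volumes is given in \cite[Theorem 5.1]{BNR}. To our knowledge the conjecture
has remained open for $\ell\ge2$.

To measure how close it is to being true, put
\[
\rho(I,J)=\left(\frac{c^J(I)}{\ell}\right)^{\ell}\frac{\ehk(J;R/I)}{\e(J)},
\qquad \delta=\dim R/I=d-\ell .
\]
The conjecture says that $\rho(I,J)\ge1$. When $R$ is regular we write $\rho(I)$
for $\rho(I,\m)$, so that
\[
\rho(I)=\bigl(c^\m(I)/\ell\bigr)^{\ell}\,\ehk(R/I).
\]
Our main result, Theorem~\ref{main}, implies the following.

\begin{Thm*}
Let $K$ be an algebraically closed field of characteristic $p$, and let
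$\delta\ge4$. For all large $\ell$ there is a regular sequence
$f_1,\ldots,f_\ell$ in a power series ring $R$ in $\ell+\delta$ variables over
$K$, generating an ideal $I$, such that $R/I$ is a normal domain with an isolated
singularity and $\rho(I)<1$. Thus Conjecture~\ref{conj} is false in every
characteristic.
\end{Thm*}

Multiplying the right side of the conjecture by a constant does not repair it.
By Corollary~\ref{inf}, the infimum of $\rho(I)$ over complete intersections of a
fixed dimension $\delta\ge2$ lies between
\[
\frac1{\delta!}\qquad\text{and}\qquad\frac{\exp(\delta-1)}{\delta!}.
\]
Nor is the failure confined to special equations. For $\delta\ge6$ it occurs for
cones over generic smooth complete intersections, of a degree and codimension
that do not depend on $p$ (Proposition~\ref{generic}).

In the positive direction, Theorem~\ref{duality} improves the constant $\ell!$ of
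\cite{NBS} by the factor $2^{\ell-1}$.

\begin{Thm*}
Under the hypotheses of Conjecture~\ref{conj},
\[
\ehk(J)\le\frac{c^J(I)^\ell}{2^{\ell-1}\,\ell!}\,\ehk(J;R/I).
\]
In particular, the conjecture holds for $\ell=2$ in every local ring of
characteristic $p$.
\end{Thm*}

So $\rho(I,J)$ decays at most exponentially in $\ell$, and
Corollary~\ref{exponential} shows that exponential decay does occur.

The counterexamples are obtained by adjoining roots of many elements to a power
series ring of dimension $\delta$, and then perturbing the equations. With enough
roots, the Hilbert-Kunz multiplicity comes close to $1/\delta!$ times the
Hilbert-Samuel multiplicity. The roots also raise the F-threshold, but their total
effect on $(c^\m(I)/\ell)^\ell$ is a factor less than $\exp(\delta-1)$, however
many are adjoined. The conjecture fails because $\exp(\delta-1)<\delta!$ for
$\delta\ge4$.

\section{Notation and earlier results}\label{known}

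All rings are Noetherian of characteristic $p$, and $q$ and $Q$ denote powers of
$p$. If $N$ is a finitely generated module over a quotient of $R$ of dimension
$\delta$, we write $\ehk(J;N)=\lim_{q}\length(N/J\brq N)/q^\delta$. The quotient
will be clear from the context.

We use the following standard facts; see \cite{Hu} for (a) and (b), and
\cite{Le} for (c).

\begin{Prop}\label{facts}
Let $(R,\m)$ be local of dimension $d$, let $J$ be $\m$-primary, and let $N$ be
a finitely generated $R$-module.
\begin{itemize}
\item[a)] $\ehk(J)\ge\e(J)/d!$.
\item[b)] $\ehk(J;N)=\sum_P\length(N_P)\ehk(J;R/P)$, where $P$ runs over the
primes with $\dim R/P=d$.
\item[c)] If $f_1,\ldots,f_\ell$ generate an $\m$-primary ideal, then the limit
\[
\e(f;N)=\lim_{t\to\infty}t^{-\ell}\,\length\bigl(N/(f_1^t,\ldots,f_\ell^t)N\bigr)
\]
exists and is at most $\length(N/(f_1,\ldots,f_\ell)N)$. It equals
$\sum_\fp\length(N_\fp)\e(f;R/\fp)$, where $\fp$ runs over the primes with
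$\dim R/\fp=\ell$.
\end{itemize}
\end{Prop}

\begin{Thm}[{\cite{TW}, \cite[Theorem 5.6]{HMTW}}]\label{tw}
If $(R,\m)$ is regular of dimension $d\ge1$ and $I$ is $\m$-primary, then
$\e(I)\ge(d/c^\m(I))^d$.
\end{Thm}

\begin{Rem}\label{extend}
A flat local extension $R\to R'$ for which $\m R'$ is the maximal ideal preserves
colengths of ideals, and it preserves and reflects containments. Hence it does not
change $\rho(I,J)$. We may therefore complete $R$, or make its residue field
infinite.
\end{Rem}

Our upper bounds for F-thresholds come from two familiar pigeonhole estimates
(compare \cite[Lemma 3.2]{DNP}).

\begin{Lma}\label{threshold}
Let $I\inc\m$ be generated by $\ell$ elements.
\begin{itemize}
\item[a)] If $k$ is a power of $p$ and $I^{\sigma+1}\inc\m^{[k]}$, then
$c^\m(I)\le(\ell+\sigma)/k$.
\item[b)] If $k\ge1$ is any integer, $I\inc\m^k$, and $\m$ is generated by $n$
elements, then $c^\m(I)\le n/k$.
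\end{itemize}
\end{Lma}

\begin{proof}
a) Consider a monomial $f_1^{a_1}\cdots f_\ell^{a_\ell}$ of degree
$(\ell+\sigma)Q$ in the generators of $I$. We have
\[
\sum_i\lfloor a_i/Q\rfloor\ge\frac{(\ell+\sigma)Q-\ell(Q-1)}{Q}>\sigma .
\]
So the monomial lies in $(I^{\sigma+1})^{[Q]}\inc\m^{[kQ]}$. Thus
$\nu^\m_I(kQ)<(\ell+\sigma)Q$ for all $Q$.

b) Since $\m^{n(q-1)+1}\inc\m\brq$, we have $k\,\nu_I^\m(q)\le n(q-1)$.
\end{proof}

\section{Multiplicity bounds via duality}\label{positive}

This section contains the inequalities that do hold. The first one rests on the
next lemma, which is a version, without the Cohen-Macaulay hypothesis, of the
duality argument of Aberbach and Enescu \cite[Theorem 3.2]{AE}.

Suppose that $R$ is complete of dimension $d\ge1$, with coefficient field $K$, and
let $J=(y_1,\ldots,y_d)$ be a parameter ideal. Then $R$ is module-finite of rank
$\e(J)$ over the regular subring $A=K[[y_1,\ldots,y_d]]$. Put
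$\omega=\Hom_A(R,A)$. This is a finitely generated $R$-module.

\begin{Lma}\label{pairing}
There is a constant $C$ such that, for all $q$ and all ideals $\fa,\fb$ of $R$
with $\fa\fb\inc J\brq$,
\[
\length\bigl(R/(\fa+J\brq)\bigr)+\length\bigl(\omega/(\fb+J\brq)\omega\bigr)
\ge\e(J)\,q^d-Cq^{d-1}.
\]
\end{Lma}

\begin{proof}
Let $A_q=A/(y_1^q,\ldots,y_d^q)$. For $b\in A$, let $\tau(b)$ be the coefficient
of $(y_1\cdots y_d)^{q-1}$ in $b$. The form $(b,b')\mapsto\tau(bb')$ is a perfect
pairing on $A_q$. Define a $K$-bilinear form on $R\times\omega$ by
\[
\langle r,\varphi\rangle=\tau(\varphi(r)).
\]
We have $(s\varphi)(r)=\varphi(sr)$ for $s\in R$, and
$\varphi(J\brq)\inc(y_1^q,\ldots,y_d^q)A$. So the form vanishes on
$(\fa+J\brq)\times(\fb+J\brq)\omega$. A bilinear form that vanishes on a product
of two subspaces has rank at most the sum of their codimensions. It is therefore
enough to show that our form has rank at least $\e(J)q^d-Cq^{d-1}$.

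Let $r_1,\ldots,r_{\e(J)}\in R$ be a basis of $R\otimes_A\operatorname{Frac}(A)$.
Clearing denominators in the dual basis gives a nonzero $a\in A$ and elements
$\varphi_i\in\omega$ with $\varphi_i(r_i)=a$ and $\varphi_i(r_j)=0$ for $j\ne i$.
On $\bigoplus Ar_i\times\bigoplus A\varphi_i$, the form is the orthogonal sum of
$\e(J)$ copies of $(b,b')\mapsto\tau(abb')$. Each copy has rank
\[
\dim_K aA_q=q^d-\length(A_q/aA_q).
\]
The element $a$ does not depend on $q$, and $\dim A/aA<d$. Hence
$\length(A_q/aA_q)=O(q^{d-1})$, and the lemma follows.
\end{proof}

\begin{Thm}\label{duality}
Let $(R,\m)$ be a local ring of characteristic $p$ and let $J$ be a parameter
ideal. Let $f_1,\ldots,f_\ell$, with $\ell\ge1$, be part of a system of
parameters, and let $I=(f_1,\ldots,f_\ell)$. Then
\[
\e(J)\le\frac{c^J(I)^\ell}{2^{\ell-1}\,\ell!}\,\ehk(J;R/I).
\]
\end{Thm}

\begin{proof}
By Remark~\ref{extend} we may assume that $R$ is complete. Keep the notation $A$
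and $\omega$, and put $c=c^J(I)$ and $\delta=d-\ell$.

Fix $Q$. For each $q$, let $s=\lceil(\nu^J_I(q)+1)/(2Q)\rceil$ and
$\fa=(I^{[Q]})^s$. Then $\fa^2\inc I^{2Qs}\inc J\brq$, and $s/q$ tends to
$c/(2Q)$. The ideal $I^{[Q]}$ has $\ell$ generators, and there are
$\binom{s+\ell-1}{\ell}$ monomials of degree less than $s$ in them. Filtering by
powers of $I^{[Q]}$, we obtain
\[
\length\bigl(N/(\fa+J\brq)N\bigr)\le
\binom{s+\ell-1}{\ell}\length\bigl(N/(I^{[Q]}+J\brq)N\bigr)
\]
for every finitely generated module $N$. Apply this to $N=R$ and $N=\omega$ in
Lemma~\ref{pairing}, with $\fb=\fa$. Dividing by $q^d=q^\ell q^\delta$ and letting
$q\to\infty$ gives
\begin{equation}\label{eqn:levelQ}
\e(J)\le\frac{(c/2)^\ell}{\ell!}\cdot
\frac{\ehk(J;R/I^{[Q]})+\ehk(J;\omega/I^{[Q]}\omega)}{Q^\ell}.
\end{equation}

We now let $Q$ grow. Let $\Lambda$ be the set of primes $P\supseteq I$ with
$\dim R/P=\delta$. These primes are minimal over $I$. By
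Proposition~\ref{facts}(b) and (c),
\[
\lim_{Q\to\infty}\frac{\ehk(J;N/I^{[Q]}N)}{Q^\ell}
=\sum_{P\in\Lambda}\e(f;N_P)\ehk(J;R/P).
\]

We claim that $\e(f;\omega_P)=\e(f;R_P)$ for $P\in\Lambda$. A prime $\fp\inc P$
with $\dim R_P/\fp R_P=\ell$ has $\dim R/\fp=\ell+\delta=d$, so $\fp\cap A=0$.
Thus $R_\fp$ is a local factor of the Artinian algebra
$R\otimes_A\operatorname{Frac}(A)$, and $\omega_\fp$ is its dual over
$\operatorname{Frac}(A)$. Hence $\length(\omega_\fp)=\length(R_\fp)$, and the claim
follows from Proposition~\ref{facts}(c).

Since $\e(f;R_P)\le\length(R_P/IR_P)$, the limit above is at most $\ehk(J;R/I)$,
both for $N=R$ and for $N=\omega$. So \eqref{eqn:levelQ} yields
\[
\e(J)\le\frac{(c/2)^\ell}{\ell!}\cdot2\ehk(J;R/I).\qedhere
\]
\end{proof}

\begin{Cor}\label{two}
Conjecture~\ref{conj} holds when $\ell\le2$. For every $\ell$ we have
\[
\rho(I,J)\ge\frac{2^{\ell-1}\ell!}{\ell^\ell}\ge2^\ell\exp(-\ell).
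\]
\end{Cor}

\begin{proof}
The first inequality restates Theorem~\ref{duality}, and its right side is $1$
for $\ell=1,2$. The second follows from $\ell!\ge\ell^\ell\exp(1-\ell)$.
\end{proof}

In a regular ring, the results quoted in Section~\ref{known} also give a bound
that depends only on $\delta$. We record it for comparison with our examples.

\begin{Prop}\label{factorial}
Let $R$ be regular, let $I$ be generated by a regular sequence of length
$\ell\ge1$, and let $\delta=\dim R/I$. Then $\rho(I)\ge1/\delta!$.
\end{Prop}

\begin{proof}
We may assume that the residue field is infinite. Choose
$u_1,\ldots,u_\delta\in\m$ whose images generate a minimal reduction of the
maximal ideal of $R/I$. They are linearly independent modulo $\m^2$, so
$R'=R/(u_1,\ldots,u_\delta)$ is regular of dimension $\ell$. As $R/I$ and $R'$ are
Cohen-Macaulay,
\[
\e(R/I)=\length(R'/IR')=\e(IR').
\]
Containments pass to $R'$, so $c^{\m R'}(IR')\le c^\m(I)$. Theorem~\ref{tw} now
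gives $\e(R/I)\ge(\ell/c^\m(I))^\ell$. Finally, $\ehk(R/I)\ge\e(R/I)/\delta!$.
\end{proof}

\section{Radical extensions and the failure of the conjecture}\label{radical}

Throughout this section $K$ is a field of characteristic $p$, and
\[
A=K[[u_1,\ldots,u_\delta]],\qquad R=A[[x_1,\ldots,x_\ell]],
\]
with maximal ideals $\n$ and $\m$. Given $g_1,\ldots,g_\ell\in\n$ and an integer
$k$, the ring
\[
R/(x_1^k-g_1,\ldots,x_\ell^k-g_\ell)
\]
is obtained from $A$ by adjoining a $k$th root of each $g_i$. We estimate its
Hilbert-Kunz multiplicity by comparing lengths with those over $A$. Such
comparisons along radical extensions appear in \cite[Section 4]{AE}, where they
are used for lower bounds.

When $k$ is a power of $p$, both factors of $\rho(I)$ are controlled by the
Artinian ring $A/\n^{[k]}$, and the estimates allow a perturbation of the
equations.

\begin{Prop}\label{roots}
Let $k$ be a power of $p$, let $\fg=(g_1,\ldots,g_\ell)\inc\n$, and suppose that
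$\fg^{\sigma+1}\inc\n^{[k]}$. Let $h_1,\ldots,h_\ell\in\m\,\m^{[k]}$, and put
\[
f_i=x_i^k-g_i+h_i,\qquad I=(f_1,\ldots,f_\ell).
\]
Then $f_1,\ldots,f_\ell$ is a regular sequence, and
\[
c^\m(I)\le\frac{\ell+\sigma}{k},\qquad
\ehk(R/I)\le k^{\ell-\delta}\,\length\bigl(A/(\fg+\n^{[k]})\bigr).
\]
Consequently
\[
\rho(I)\le\left(1+\frac\sigma\ell\right)^{\ell}
\frac{\length\bigl(A/(\fg+\n^{[k]})\bigr)}{k^\delta}.
\]
\end{Prop}

\begin{proof}
Modulo $\n R$, the element $h_i$ lies in
$(x_1,\ldots,x_\ell)(x_1^k,\ldots,x_\ell^k)$. By Nakayama's lemma,
\[
I+\n R=(x_1^k,\ldots,x_\ell^k)+\n R .
\]
Hence $f_1,\ldots,f_\ell,u_1,\ldots,u_\delta$ is a system of parameters of $R$,
and so a regular sequence. It follows that $R/I$ is a free $A$-module of rank
$k^\ell$.

We have $f_i\equiv-g_i$ modulo $\m^{[k]}$, so
\begin{equation}\label{eqn:same}
I+\m^{[k]}=\fg R+\m^{[k]}.
\end{equation}
In particular $I^{\sigma+1}\inc\fg^{\sigma+1}R+\m^{[k]}=\m^{[k]}$.
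Lemma~\ref{threshold}(a) gives the bound on $c^\m(I)$.

Let $\fa=\fg+\n^{[k]}$. By \eqref{eqn:same}, $\fa R\inc I+\m^{[k]}$. Taking
Frobenius powers, we get $\fa^{[Q]}R\inc I+\m^{[kQ]}$ for all $Q$. Since $R/I$ is
free over $A$, and $A$ is regular,
\[
\length\bigl(R/(I+\m^{[kQ]})\bigr)\le k^\ell\,\length(A/\fa^{[Q]})
=k^\ell Q^\delta\,\length(A/\fa).
\]
Divide by $(kQ)^\delta$ and let $Q\to\infty$ to bound $\ehk(R/I)$. The last
inequality of the statement follows from the first two.
\end{proof}

This already gives an explicit counterexample defined by quadrics.

\begin{Ex}\label{quadrics}
Let $p=k=2$ and $\delta=9$. Let $I$ be generated by the $\ell=36$ elements
\[
x_{ij}^2+u_iu_j,\qquad1\le i<j\le9 .
\]
Here $\fg+\n^{[2]}=\n^2$ has colength $10$. Also
$\fg^5\inc\n^{10}\inc\n^{[2]}$, so we may take $\sigma=4$.
Proposition~\ref{roots} gives $c^\m(I)\le20$ and $\ehk(R/I)\le10\cdot2^{27}$.
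Therefore
\[
\rho(I)\le\left(\frac{10}9\right)^{36}\frac{10}{512}<0.87 .
\]
\end{Ex}

For the remaining examples we take for the $g_i$ all the monomials of degree $k$
in $u_1,\ldots,u_\delta$, allowing repetitions. This is possible as soon as
$\ell\ge\binom{k+\delta-1}{k}$. Then $\fg=\n^k$, and
\begin{equation}\label{eqn:simplex}
\frac{\length(A/\n^k)}{k^\delta}=\frac1{k^\delta}\binom{k+\delta-1}{\delta}
=\frac{\pi_\delta(k)}{\delta!},
\qquad\text{where }\ \pi_\delta(k)=\prod_{i=1}^{\delta-1}\left(1+\frac ik\right).
\end{equation}
For fixed $\delta$, the number $\pi_\delta(k)$ tends to $1$ as $k\to\infty$.

We first give a bound for which $k$ need not be a power of $p$.

\begin{Prop}\label{generic}
Let $k,\delta\ge1$ and $\ell\ge\binom{k+\delta-1}{k}$. Let $I$ be generated by
either
\begin{itemize}
\item[i)] the forms $x_i^k-g_i$, with the $g_i$ as above, or
\item[ii)] $\ell$ forms of degree $k$ in the $\ell+\delta$ variables whose
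coefficients are algebraically independent over $\mathbf F_p$.
\end{itemize}
Then
\[
\rho(I)<\frac{\exp(\delta)}{\delta!}\,\pi_\delta(k).
\]
In particular, if $\delta\ge6$ and $k$ is large in terms of $\delta$, then
$\rho(I)<1$ for every $p$.
\end{Prop}

\begin{proof}
In both cases the generators form a regular sequence, and
Lemma~\ref{threshold}(b) gives $c^\m(I)\le(\ell+\delta)/k$.

In case (i), the ring $R/I$ is free of rank $k^\ell$ over $A$. Put
$t=\lceil q/k\rceil$. Then $g_i^t\equiv x_i^{kt}$ modulo $I$, so
$g_i^t\in I+\m\brq$. The ideal $(g_1^t,\ldots,g_\ell^t)A$ is extended from the
$k$th power of the maximal ideal of $K[[u_1^t,\ldots,u_\delta^t]]$. The ring $A$ is
free of rank $t^\delta$ over this subring. Hence
\begin{equation}\label{eqn:special}
\length\bigl(R/(I+\m\brq)\bigr)\le k^\ell\,t^\delta\binom{k+\delta-1}{\delta}.
\end{equation}

For arbitrary forms $f_1,\ldots,f_\ell$, the left side of \eqref{eqn:special} is
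the dimension of the cokernel of the linear map
\[
(f_1,\ldots,f_\ell)\colon(R/\m\brq)^\ell\longrightarrow R/\m\brq .
\]
In the monomial bases, the entries of its matrix are polynomials over
$\mathbf F_p$ in the coefficients of the forms. The rank cannot increase when the
coefficients are specialized, so \eqref{eqn:special} holds in case (ii) as well.

In both cases, dividing by $q^\delta$ and using \eqref{eqn:simplex} gives
$\ehk(R/I)\le k^\ell\pi_\delta(k)/\delta!$. Therefore
\[
\rho(I)\le\left(1+\frac\delta\ell\right)^\ell\frac{\pi_\delta(k)}{\delta!}
<\frac{\exp(\delta)}{\delta!}\,\pi_\delta(k).
\]
The last assertion holds because $\exp(\delta)<\delta!$ for $\delta\ge6$.
\end{proof}

By Bertini's theorem, the forms in case (ii) define a smooth projective variety.
For $\delta=6$ and $k=25$, the bound in the proposition is less than $0.99$.

\begin{Cor}\label{exponential}
There is an integer $\ell_0$, independent of $p$, with the following property.
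For every $m\ge1$ there is an ideal $I_m$ in a power series ring over $K$,
generated by a regular sequence of length $m\ell_0$, with $\rho(I_m)<0.99^m$.
\end{Cor}

\begin{proof}
Let $I$ be the ideal of Proposition~\ref{generic}(i) for $\delta=6$, $k=25$ and
$\ell=\ell_0=\binom{30}{5}$. Let $I_m$ be the sum of $m$ copies of $I$ in disjoint
sets of variables. Modulo Frobenius powers of the maximal ideal, the quotient by
$I_m$ is a tensor product over $K$. So its Hilbert-Kunz multiplicity is
$\ehk(R/I)^m$.

A product of more than $m\nu^\m_I(q)$ generators of $I_m$ has more than
$\nu_I^\m(q)$ factors from one of the copies. So the F-threshold of $I_m$ is at
most $m\,c^\m(I)$. Thus $\rho(I_m)\le\rho(I)^m<0.99^m$.
\end{proof}

To reach dimensions four and five we take $k$ to be a power of $p$ and use
Proposition~\ref{roots}. The rings obtained by adjoining such roots need not be
reduced. We choose the perturbations $h_i$ by the following standard Bertini
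argument.

\begin{Lma}\label{bertini}
Let $K$ be algebraically closed, let $F_1,\ldots,F_\ell\in K[X_1,\ldots,X_n]$ with
$\ell\le n$, and let $N\ge1$. Let $H$ be the span of the monomials of degrees $N$
and $N+1$. For general $(h_1,\ldots,h_\ell)\in H^\ell$, the Jacobian matrix of
$F_1+h_1,\ldots,F_\ell+h_\ell$ has rank $\ell$ at every common zero of these
polynomials other than the origin.
\end{Lma}

\begin{proof}
Let $a\in K^n$ be nonzero, with maximal ideal $\m_a$, and choose $j$ with
$a_j\ne0$. The elements $X_j^N,X_j^NX_1,\ldots,X_j^NX_n$ of $H$ span
$K[X]/\m_a^2$. So, by varying the $h_i$, we can prescribe the values and the first
derivatives of the $F_i+h_i$ at $a$.

The vanishing of the values has codimension $\ell$. The condition that an
$\ell\times n$ matrix has rank less than $\ell$ has codimension $n-\ell+1$. Hence
the tuples for which the conclusion fails at $a$ form a subset of codimension
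$n+1$ in $H^\ell$. As $a$ varies in a variety of dimension $n$, the union of these
subsets is not dense.
\end{proof}

We can now prove the main theorem.

\begin{Thm}\label{main}
Let $K$ be an algebraically closed field of characteristic $p$. Let $\delta\ge2$,
let $k$ be a power of $p$, and let $\ell\ge\binom{k+\delta-1}{k}$. Then the power
series ring $R$ in $\ell+\delta$ variables over $K$ contains a regular sequence
$f_1,\ldots,f_\ell$, generating an ideal $I$, such that $R/I$ is a normal domain
that is regular on its punctured spectrum, and
\[
\rho(I)<\frac{\exp(\delta-1)}{\delta!}\,\pi_\delta(k).
\]
If $\delta\ge4$ and $k$ is large, then $\rho(I)<1$; that is,
\[
\left(\frac{c^\m(I)}{\ell}\right)^\ell\ehk(R/I)<\ehk(R).
\]
\end{Thm}

\begin{proof}
Let $g_1,\ldots,g_\ell$ run through the monomials of degree $k$ in
$u_1,\ldots,u_\delta$, so that $\fg=\n^k\supseteq\n^{[k]}$. Every monomial outside
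$\n^{[k]}$ has degree at most $\delta(k-1)$. Hence
$\fg^\delta=\n^{\delta k}\inc\n^{[k]}$, and we may take $\sigma=\delta-1$ in
Proposition~\ref{roots}.

Let $n=\ell+\delta$ and $N=n(k-1)+2$, so that $\m^N\inc\m\,\m^{[k]}$. Apply
Lemma~\ref{bertini} to $F_i=x_i^k-g_i$, and put $f_i=F_i+h_i$. By
Proposition~\ref{roots} and \eqref{eqn:simplex}, the $f_i$ form a regular sequence
and
\[
\rho(I)\le\left(1+\frac{\delta-1}{\ell}\right)^\ell\frac{\pi_\delta(k)}{\delta!}
<\frac{\exp(\delta-1)}{\delta!}\,\pi_\delta(k).
\]

By the choice of the $h_i$, the $f_i$ and the maximal minors of their Jacobian
matrix have no common zero other than the origin. They therefore generate an
ideal of $R$ that contains a power of $\m$, and so $R/I$ is regular on its
punctured spectrum. The local ring $R/I$ is also Cohen-Macaulay of dimension at
least two. By Serre's criterion it is a normal domain.

Finally, $\exp(\delta-1)/\delta!$ is decreasing for $\delta\ge2$, and
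$\exp(3)/4!<0.84$. Since $\pi_\delta(k)\to1$, the last assertion follows.
\end{proof}

For $\delta=4$, every power $k\ge33$ of $p$ gives $\rho(I)<1$. Letting
$k\to\infty$ in the theorem and using Proposition~\ref{factorial}, we obtain the
estimate stated in the Introduction.

\begin{Cor}\label{inf}
Fix an algebraically closed field $K$ of characteristic $p$ and an integer
$\delta\ge2$. Let $I$ range over the nonzero ideals generated by regular sequences
in power series rings $R$ over $K$, with $\dim R/I=\delta$. Then
\[
\frac1{\delta!}\le\inf_I\rho(I)\le\frac{\exp(\delta-1)}{\delta!}.
\]
\end{Cor}

\begin{Rem}
For the maximal ideal of a regular ring, the inequality of Conjecture~\ref{conj}
thus holds for $\delta\le1$, by Proposition~\ref{factorial}, and fails for every
$\delta\ge4$. We have not decided the cases $\delta=2$ and $\delta=3$ with
$\ell\ge3$. Nor do we know the least $\ell$ for which it fails; in characteristic
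two this number lies between $3$ and $36$, by Corollary~\ref{two} and
Example~\ref{quadrics}. Our counterexamples all have $\delta>0$, and they do not
affect \eqref{eqn:hmtw}.
\end{Rem}

\begin{thebibliography}{HMTW}

\bibitem[AE]{AE} I.~M. Aberbach and F.~Enescu, \emph{Lower bounds for Hilbert-Kunz
multiplicities in local rings of fixed dimension}, Michigan Math. J. \textbf{57}
(2008), 1--16.

\bibitem[BNR]{BNR} W.~Badilla-C\'espedes, L.~N\'u\~nez-Betancourt and
S.~Rodr\'iguez-Villalobos, \emph{$F$-volumes}, arXiv:1912.03710.

\bibitem[dFEM]{dFEM} T.~de Fernex, L.~Ein and M.~Musta\c t\u a,
\emph{Multiplicities and log canonical threshold}, J. Algebraic Geom. \textbf{13}
(2004), 603--615.

\bibitem[DNP]{DNP} A.~De Stefani, L.~N\'u\~nez-Betancourt and F.~P\'erez,
\emph{On the existence of $F$-thresholds and related limits}, Trans. Amer. Math.
Soc. \textbf{370} (2018), 6629--6650.

\bibitem[Hu]{Hu} C.~Huneke, \emph{Hilbert-Kunz multiplicity and the F-signature},
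in: Commutative Algebra, Springer, New York, 2013, 485--525.

\bibitem[HMTW]{HMTW} C.~Huneke, M.~Musta\c t\u a, S.~Takagi and K.-i.~Watanabe,
\emph{F-thresholds, tight closure, integral closure, and multiplicity bounds},
Michigan Math. J. \textbf{57} (2008), 463--483.

\bibitem[HTW]{HTW} C.~Huneke, S.~Takagi and K.-i.~Watanabe, \emph{Multiplicity
bounds in graded rings}, Kyoto J. Math. \textbf{51} (2011), 127--147.

\bibitem[Le]{Le} C.~Lech, \emph{On the associativity formula for multiplicities},
Ark. Mat. \textbf{3} (1957), 301--314.

\bibitem[Mo]{Mo} P.~Monsky, \emph{The Hilbert-Kunz function}, Math. Ann.
\textbf{263} (1983), 43--49.

\bibitem[NBS]{NBS} L.~N\'u\~nez-Betancourt and I.~Smirnov, \emph{Hilbert-Kunz
multiplicities and $F$-thresholds}, Bol. Soc. Mat. Mex. (3) \textbf{26} (2020),
15--25.

\bibitem[TW]{TW} S.~Takagi and K.-i.~Watanabe, \emph{On F-pure thresholds},
J. Algebra \textbf{282} (2004), 278--297.

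\end{thebibliography}

\end{document}
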